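\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Concavity in the covariance and duality in spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the quenched free energy of a Gaussian Hamiltonian with a transitive symmetry group is a concave function of its covariance, at every finite size. Consequently the Legendre duality of Auffinger and Chen between the free energies of a Hamiltonian and of its square holds for all such systems, with no assumption of concavity or differentiability. This includes the Edwards--Anderson model in every dimension and at every temperature. Without symmetry, concavity holds once the averaged Gibbs measure is prescribed. We use this to extend the duality to the mixed $p$-spin model with an external field.
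\end{abstract}

\section{Introduction}

The free energy of a spin system is convex in the inverse temperature $\beta$. In spin glasses it often has a second property, which points the other way: it is concave in $\beta^2$. For Gaussian disorder this says that two replicas become more correlated on average as the system is cooled.

Let $H_N$ be a random Hamiltonian on a probability space $(\Sigma_N,\nu_N)$, and consider
\[
F(\beta)=\lim_{N\to\infty}\frac1N\log\int e^{\beta H_N}d\nu_N,\qquad
V(m)=\lim_{N\to\infty}\frac1N\log\int e^{H_N^2/(2mN)}d\nu_N .
\]
Auffinger and Chen \cite{AC16} showed that if $F$ is differentiable and $F(\beta^{1/2})$ is concave, then
\[
F(\beta)=\inf_{m>0}\Bigl(V(m)+\frac{\beta^2m}{2}\Bigr),
\]
and likewise for several Hamiltonians with separate temperatures. This explains why the Parisi formula is a minimization. Their theorem leaves open which systems satisfy its two hypotheses.

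To our knowledge, concavity has been established only for mean field models in the thermodynamic limit. Guerra proved it for the random energy model and conjectured it for the mixed $p$-spin model. The conjecture was proved at zero external field in \cite{AC15}, where Guerra's argument is also recorded, and the spherical model was treated in \cite{AC16}. For multi-species models with non-convex covariance, concavity can be read from the recent Hopf formulas of Chen, Issa and Mourrat \cite{CIM} for Ising spins, of Chen and Mourrat \cite{CM} for spherical spins, and of Boursier and Mourrat \cite{BM} for Ising spins with fixed magnetization. Apart from Guerra's argument, these proofs pass through a formula for the limit. No such formula is available for short-range models.

In this paper we show that concavity follows from symmetry alone. If a group acts transitively on the configurations and preserves the reference measure and the law of a centered Gaussian Hamiltonian, then the quenched free energy is concave in the whole covariance. This is an exact statement in finite volume, and it removes both hypotheses from the duality. It also shows that the mean link overlap of the Edwards--Anderson model is monotone in temperature, and that the Sherrington--Kirkpatrick (SK) model has the largest free energy among Gaussian pair interactions of a given total variance. Simple examples show that neither the symmetry nor the Gaussian assumption can be omitted.

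We also determine what remains true without symmetry: the free energy is concave in the covariance when the averaged Gibbs measure is held fixed. From this we deduce concavity in $\beta^2$ for the mixed $p$-spin model with external field $\beta h$, which was suggested in \cite{AC15} on numerical evidence.

The idea of restoring concavity by a constraint comes from \cite{BM}, where it is carried out for a single Ising spin. Constrained free energies for general vector spins appear in the work of Chen, Ho and Issa \cite{CHI}. Aronow and Lopatto \cite{AL} observed that the disorder is log-concave given a sampled configuration, so that the Brascamp--Lieb inequality \cite{BL} applies to it. We show in Remark~\ref{rem:one} that their observation is enough to treat a single temperature. For joint concavity we use an inequality for two-forms, a real version of the $L^2$ estimates of H\"ormander \cite{Hor} and Demailly \cite{Dem}, which we prove below.

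\section{Concavity and Legendre duality}

\subsection{Main results}

Let $\Sigma$ be a compact metric space with a Borel probability measure $\nu$. We call $(\Sigma,\nu)$ \emph{homogeneous} if it is equipped with a transitive group $\mathcal G$ of homeomorphisms that preserve $\nu$. Let $\mathcal C$ be the convex cone of covariances $C$ of continuous centered Gaussian processes on $\Sigma$ such that $C(\gamma\sigma,\gamma\tau)=C(\sigma,\tau)$ for all $\gamma\in\mathcal G$. If $H$ has covariance $C$, set
\[
\cF(C)=\e\log\int_\Sigma e^{H(\sigma)}\nu(d\sigma).
\]
We write $\la\cdot\ra$ for the Gibbs average and $\sigma^1,\sigma^2$ for replicas. For any covariances and any finite reference measure, Gaussian integration by parts gives
\begin{equation}\label{ibp}
\frac{d}{dt}\cF(C+tC')=\frac12\e\bigl\la C'(\sigma^1,\sigma^1)-C'(\sigma^1,\sigma^2)\bigr\ra,
\qquad |\cF(C_1)-\cF(C_2)|\le\|C_1-C_2\|_\infty .
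\end{equation}

\begin{theorem}[Concavity]\label{thm:conc}
On every homogeneous space, $\cF$ is concave on $\mathcal C$.
\end{theorem}

Replacing $C$ by $\beta^2C$, dividing by $\beta$ and letting $\beta\to\infty$, we see that $\e\max_\sigma H(\sigma)$ is also concave on $\mathcal C$.

We turn to the duality. Fix $k\ge1$. For Hamiltonians $H_{N,1},\dots,H_{N,k}$ on $(\Sigma_N,\nu_N)$, $\bb\in\R^k$ and $\bm\in(0,\infty)^k$, define
\[
F_N(\bb)=\frac1N\log\int\exp\sum_{p}\beta_pH_{N,p}\,d\nu_N,\qquad
V_N(\bm)=\frac1N\log\int\exp\sum_{p}\frac{H_{N,p}^2}{2Nm_p}\,d\nu_N .
\]
Powers of $\bb$ are taken coordinatewise. We assume the following.
\begin{itemize}
\item[(H0)] Each $(\Sigma_N,\nu_N)$ is homogeneous, and the $H_{N,p}$ are independent continuous centered Gaussian processes with invariant covariances.
\item[(H1)] For some $\kappa$, we have $\e H_{N,p}(\sigma)^2\le\kappa N$ and $\e\max_\sigma H_{N,p}(\sigma)\le\kappa N$ for all $N,p$.
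\item[(H2)] For each $\bb$, $\e F_N(\bb)$ converges to a limit $F(\bb)$.
\end{itemize}
Under (H0) and (H1) the functions $\e F_N$ are uniformly Lipschitz, so (H2) always holds along a subsequence.

\begin{theorem}[Legendre duality]\label{thm:dual}
Assume (H0), (H1) and (H2). Almost surely, $F_N\to F$ and $V_N$ converges to a nonrandom function $V$. Moreover:
\begin{itemize}
\item[$(i)$] $F(\bb^{1/2})$ is concave on $[0,\infty)^k$, and $F$ is differentiable on $\R^k$ with a $\kappa$-Lipschitz gradient.
\item[$(ii)$] For all $\bb,\bm\in(0,\infty)^k$,
\begin{align}
V(\bm)&=\sup_{\bb'\in(0,\infty)^k}\Bigl(F(\bb')-\frac12\sum_p{\beta_p'}^2m_p\Bigr),\label{eq:V}\\
F(\bb)&=\inf_{\bm'\in(0,\infty)^k}\Bigl(V(\bm')+\frac12\sum_p\beta_p^2m_p'\Bigr).\label{eq:F}
\end{align}
\item[$(iii)$] The infimum in \eqref{eq:F} is attained if and only if $\partial_pF(\bb)>0$ for all $p$. The minimizer is then unique and is given by $m_p'=\partial_pF(\bb)/\beta_p$.
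\end{itemize}
\end{theorem}

Formula \eqref{eq:V} is due to \cite{AC16}. There, \eqref{eq:F} is obtained by assuming the concavity and differentiability that are proved in $(i)$.

\begin{remark}[Infinitely many Hamiltonians]
In \cite{AC16} one may take $k=\infty$ and $\bb\in\ell^2$. The summability assumption made there gives, almost surely, $|H_{N,p}|\le b_pN$ for all $p$ and all large $N$, with $\sum b_p^2<\infty$. Under this bound and (H0)--(H2), formula \eqref{eq:F} remains true with $V=\limsup V_N$. The inequality $\le$ follows from $\beta x\le x^2/(2m)+\beta^2m/2$. For the converse, apply Theorem~\ref{thm:dual} to the first $j$ Hamiltonians and take $m_p'=1$ for $p>j$. By \eqref{ibp}, dropping Hamiltonians does not increase $F$. Hence the infimum is at most $F(\bb)+\frac12\sum_{p>j}(b_p^2+\beta_p^2)$, and we let $j\to\infty$.

Formula \eqref{eq:V}, however, requires a truncation when $k=\infty$. If $m_p=\e H_{N,p}(\sigma)^2/N>0$ for all $p$, as for $m_p=2^{-p}$ in the spherical example of \cite{AC16}, then $V_N(\bm)=\infty$ almost surely while the supremum is $0$.
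\end{remark}

Theorem~\ref{thm:conc} is a consequence of the next result, in which there is no symmetry.

\begin{theorem}[Concavity under a constraint]\label{thm:con}
Let $X$ be a random vector in $\R^n$ with a log-concave law, and let $\mu$ be a probability vector with positive entries. Let $G$ be a centered Gaussian vector with covariance $C$, independent of $X$. Then
\[
\Psi_\mu(C)=\inf_{a\in\R^n}\Bigl(\e\max_{i\le n}(X_i+G_i+a_i)-\mu\cdot a\Bigr)
\]
is concave on the cone of all positive semidefinite matrices $C$.
\end{theorem}

The link with free energies is the classical Gumbel identity. Let $\eta,\eta_1,\eta_2,\dots$ be i.i.d.\ with the log-concave density $\exp(-x-e^{-x})$. For $\zeta>0$ and $w\in\R^n$,
\begin{equation}\label{gumbel}
\max_{i\le n}\Bigl(w_i+\frac{\eta_i}{\zeta}\Bigr)\overset{d}{=}\frac1\zeta\log\sum_{i\le n}e^{\zeta w_i}+\frac{\eta}{\zeta},
\end{equation}
as one sees by comparing distribution functions. With $X_i=\eta_i-\e\eta$, the expected maximum in Theorem~\ref{thm:con} becomes $\e\log\sum_ie^{G_i+a_i}$. The infimum then selects the field $a$ for which the averaged Gibbs measure is $\mu$. By convex duality, for arbitrary weights $\nu_i>0$,
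\[
\e\log\sum_i\nu_ie^{G_i}=\max_\mu\Bigl(\Psi_\mu(C)+\sum_i\mu_i\log\nu_i\Bigr).
\]
Thus every Gaussian free energy on a finite set is a maximum of concave functions of $C$. Homogeneity makes the maximizer independent of $C$.

\begin{remark}[One temperature]\label{rem:one}
Along a ray in $\mathcal C$, Theorem~\ref{thm:conc} is the following bound on the specific heat, where the Gibbs weight is $e^{\beta H}$ and $\beta>0$:
\begin{equation}\label{heat}
\e\bigl\la(H-\la H\ra)^2\bigr\ra\le\beta^{-1}\e\la H\ra .
\end{equation}
This case has a short proof based on the observation of \cite{AL}. Let $\Sigma$ be finite and write $H(\sigma)=g\cdot w_\sigma$ with $g$ standard Gaussian. Sample $\sigma$ from the Gibbs measure and set $Y=\beta H(\sigma)-\log\int e^{\beta H}d\nu$. Given $\sigma$, the density of $g$ is proportional to $\exp(Y-|g|^2/2)$, and $Y$ is concave in $g$. The Brascamp--Lieb inequality gives $\Var(Y|\sigma)\le\e(|\nabla_gY|^2|\sigma)$. By homogeneity $\e(Y|\sigma)$ is constant, so
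\[
\beta^2\e\bigl\la(H-\la H\ra)^2\bigr\ra=\e\Var(Y|g)\le\Var Y\le\beta^2\e\bigl\la|w_\sigma-\la w\ra|^2\bigr\ra=\beta\,\e\la H\ra .
\]
With several temperatures, the vector field that plays the role of $\la w\ra$ is no longer a gradient. This is why two-forms enter the general proof.
\end{remark}

\subsection{Examples}

\subsubsection{Ising spin glasses and the Edwards--Anderson model}

The cube $\{\pm1\}^N$ with the uniform measure is homogeneous under spin flips. For $A\subseteq\{1,\dots,N\}$ write $\sigma_A=\prod_{i\in A}\sigma_i$. Given $t_A\ge0$ and i.i.d.\ standard Gaussian variables $g_A$, the Hamiltonian $\sum_A\sqrt{t_A}\,g_A\sigma_A$ has an invariant covariance that is linear in $t=(t_A)$. Denote its quenched free energy by $\cF(t)$.

\begin{corollary}\label{cor:ising}
The function $\cF(t)$ is jointly concave. In particular:
\begin{itemize}
\item[$(i)$] The matrix $\bigl(\partial_{t_B}\e\la\sigma_A\ra^2\bigr)_{A,B}$ is positive semidefinite.
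\item[$(ii)$] With variances $\beta^2t_A$, the sum $\sum_At_A\e\la\sigma_A\ra^2$ is nondecreasing in $\beta\ge0$.
\item[$(iii)$] If $\bar t_A$ is the average of $t_B$ over all $B$ with $|B|=|A|$, then $\cF(t)\le\cF(\bar t)$.
\end{itemize}
\end{corollary}

\begin{proof}
Concavity is Theorem~\ref{thm:conc}. By \eqref{ibp}, $\partial_{t_A}\cF=(1-\e\la\sigma_A\ra^2)/2$, which gives $(i)$ and $(ii)$. For $(iii)$, average $t$ over the permutations of the sites, which leave $\cF$ unchanged.
\end{proof}

Contucci and Lebowitz \cite{CL} proved an analogue of the first Griffiths inequality for spin glasses. The entrywise analogue of the second is violated \cite{CUV}, and $(i)$ replaces it by positivity of a quadratic form. For the SK model, $(ii)$ says that the mean squared overlap is nondecreasing in $\beta$ for every $N$. By conditioning, concavity in $\beta^2$ extends to couplings $s_Ag_A$ with $(s_A)$ integrable and independent of $(g_A)$. This covers diluted Gaussian models.

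The Edwards--Anderson Hamiltonian is $H_N=\sum g_{ij}\sigma_i\sigma_j$, summed over nearest neighbors in a cube of $\mathbb Z^d$ with $N$ sites. Condition (H1) holds with $\kappa=d$, and (H2) is classical, see \cite{CL}. Theorem~\ref{thm:dual} therefore applies for all $d$ and all $\beta>0$. Since $F$ is differentiable, the mean link overlap, that is, the average of $\e\la\sigma_i\sigma_j\ra^2$ over the bonds, converges at every $\beta>0$. Its limit $q(\beta)$ is continuous and nondecreasing, and
\[
F(\beta)=\min_{m>0}\Bigl(V(m)+\frac{\beta^2m}{2}\Bigr),\qquad\text{with minimizer }m=d\,(1-q(\beta)).
\]
Here $F'(\beta)>0$, because keeping only the bonds of a matching shows that $F(\beta)>0$. Corollary~\ref{cor:ising}$(iii)$ also gives
\[
F(\beta)\le F_{\rm SK}\bigl(\sqrt{2d}\,\beta\bigr),
\]
where $F_{\rm SK}$ is the limiting free energy of $N^{-1/2}\sum_{i<j}g_{ij}\sigma_i\sigma_j$.

\subsubsection{Mean field models with non-convex covariance}

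Multi-species models on products of cubes or spheres satisfy (H0), whether or not their covariance function is convex. For Ising spins, Theorem~\ref{thm:conc} also gives a short proof of (H2).

Let $\Sigma_N=(\{\pm1\}^D)^N$. For $I\subseteq\{1,\dots,N\}$ let $R_I=\bigl(|I|^{-1}\sum_{i\in I}\sigma^1_{i,s}\sigma^2_{i,s}\bigr)_{s\le D}$, and write $R$ when $I$ contains all sites. Let $\xi\in C^2([-1,1]^D)$ be such that $N\xi(R)$ is a covariance for every $N$, and put $\cF_N=\cF(N\xi(R))$.

\begin{corollary}
With $K=D\sup\|\nabla^2\xi\|_{\rm op}$, we have $\cF_{N_1+N_2}\ge\cF_{N_1}+\cF_{N_2}-K$. Hence $\cF_N/N$ converges, and it exceeds its limit by at most $K/N$.
\end{corollary}

\begin{proof}
Let $N=N_1+N_2$, let $I$ be a uniformly chosen set of $N_1$ sites, and set $C_I=N_1\xi(R_I)+N_2\xi(R_{I^c})$. Then $\cF(C_I)=\cF_{N_1}+\cF_{N_2}$. For fixed $\sigma^1,\sigma^2$ we have $\e_IR_I=R$ and $\e_I|R_I-R|^2\le D/N_1$, and similarly for $I^c$. Taylor's formula gives $\|\e_IC_I-N\xi(R)\|_\infty\le K$. By \eqref{ibp} and Theorem~\ref{thm:conc},
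\[
\cF_N+K\ge\cF(\e_IC_I)\ge\cF_{N_1}+\cF_{N_2}.
\]
Now apply Fekete's lemma to $\cF_N-K$.
\end{proof}

The convergence itself is known \cite{CIM,Ho}, with a two-sided rate $N^{-1/4}$ in \cite{Ho}. The corollary is the superadditivity of Guerra and Toninelli \cite{GT}, up to a constant, without their convexity assumption.

\subsubsection{Two models without duality}

Formula \eqref{eq:F} forces $F(\beta^{1/2})$ to be concave. It therefore fails if $F$ vanishes near $0$ and is positive somewhere. This happens in each of the following models.

First, let $H_N$ consist of i.i.d.\ centered Gaussian variables of variance $N$ on $\{*\}\cup\{\pm1\}^N$. Give the point $*$ mass $1-e^{-N}$ and spread the remaining mass uniformly. Then $F=\max(0,F_{\rm REM}-1)$, where $F_{\rm REM}$ is the free energy of the random energy model. So homogeneity cannot be omitted.

Second, let $H_N(\sigma)=N\bigl(N^{-1}\sum_i\tau_i\sigma_i\bigr)^3$ on the cube, with $\tau$ uniform on the cube. The law of $H_N$ is symmetric and invariant under spin flips. We have $F(\beta)=\max_{|x|\le1}(\beta x^3-I(x))$, where the Bernoulli rate function satisfies $x^2/2\le I(x)\le\log2$. So the Gaussian assumption cannot be omitted.

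We do not know whether \eqref{heat} holds for Ising models with independent $\pm1$ couplings. Joint concavity fails for them at low temperature, since $\e|\sqrt{t_1}J_1+\sqrt{t_2}J_2|=\max(\sqrt{t_1},\sqrt{t_2})$ for independent signs $J_1,J_2$.

\subsection{The mixed $p$-spin model with an external field}

An external field destroys homogeneity, but Theorem~\ref{thm:con} still applies. Let $H_N^0$ be the centered Gaussian process on the cube with covariance $N\xi(R)$, where $\xi(s)=\sum_{p\ge2}c_p^2s^p$ and $\sum2^pc_p^2<\infty$. For $h\ge0$ set $H_N=H_N^0+h\sum_i\sigma_i$. The Parisi formula \cite{T06,P14} states that, almost surely,
\begin{equation}\label{parisi}
F(\sqrt t)=\inf_\alpha\Bigl(\Phi_{\alpha,t}(0,h\sqrt t)-\frac t2\int_0^1\alpha(s)s\xi''(s)\,ds\Bigr).
\end{equation}
Here $\alpha$ ranges over distribution functions on $[0,1]$, and $\Phi=\Phi_{\alpha,t}$ solves
\[
\partial_s\Phi+\frac{t\xi''(s)}2\bigl(\Phi_{xx}+\alpha(s)\Phi_x^2\bigr)=0,\qquad\Phi(1,x)=\log\cosh x .
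\]
The solution is Lipschitz in $\alpha$ for the $L^1$ norm \cite{G03}.

\begin{theorem}[Duality in a field]\label{thm:field}
For every $\alpha$ and $h\ge0$, the function $t\mapsto\Phi_{\alpha,t}(0,h\sqrt t)$ is concave. Consequently $F(\beta^{1/2})$ is concave, and \eqref{eq:V} and \eqref{eq:F} hold for $H_N$ with $k=1$.
\end{theorem}

The case $h=0$ is the main result of \cite{AC15}. We first transfer Theorem~\ref{thm:con} to recursions of Parisi type.

\begin{lemma}\label{lem:casc}
Let $\mu$ be a probability with full support on a finite set $S$, and let $0<\zeta_1<\dots<\zeta_r<1$. Let $z_0,\dots,z_r$ be independent centered Gaussian vectors in $\R^S$ with covariances $C_0,\dots,C_r$. For $a\in\R^S$ define
\[
Y_r=\log\sum_{s\in S}e^{a_s+z_0(s)+\dots+z_r(s)},\qquad Y_{l-1}=\frac1{\zeta_l}\log\e_{z_l}e^{\zeta_lY_l}.
\]
Then $\inf_a(\e Y_0-\mu\cdot a)$ is jointly concave in $(C_0,\dots,C_r)$.
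\end{lemma}

For $S=\{\pm1\}$ this convexity property appears in \cite{BM}. In general it shows that the constrained initial condition of \cite{CHI} is convex for every finitely supported spin law.

\begin{proof}
Take a rooted tree in which a vertex of depth $l-1$ has $n_l$ children for $1\le l\le r$, and a vertex of depth $r$ has children labelled by $S$. Put $\zeta_{r+1}=1$. Attach an independent copy of $z_l$ to each vertex of depth $l\le r$, and an independent copy of $\eta/\zeta_l$ to each vertex of depth $l\ge1$. For a leaf with label $s$, let $G$ be the sum of the $s$-coordinates of the Gaussian vectors above it, and let $X$ be the sum of the Gumbel terms on its path.

The vector $X$ is log-concave, and the covariance of $G$ is linear in $(C_l)$. Apply Theorem~\ref{thm:con} with the product of $\mu$ and the uniform measure on the vertices of depth $r$. By convexity in $a$ and the symmetry of the tree, we may restrict the infimum to fields that depend only on the label. Thus $\inf_a(M(a)-\mu\cdot a)$ is concave, where
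\[
M(a)=\e\max_{\rm leaves}(X+G+a_s)-\sum_{l\le r}\zeta_l^{-1}\log n_l .
\]

If $W_j$ are i.i.d.\ copies of an integrable $W$ with $\e e^{\zeta W}<\infty$, then $\log(n^{-1}\sum_{j\le n}e^{\zeta W_j})$ converges to $\log\e e^{\zeta W}$ in $L^1$. Indeed, it converges almost surely and lies between the empirical means of $\zeta W_j$ and of $e^{\zeta W_j}$. We use this fact and \eqref{gumbel} conditionally on the Gaussian vectors of smaller depth, and send $n_r,n_{r-1},\dots,n_1$ to infinity in this order.

Before $n_l$ is sent to infinity, the normalized maximum below a vertex of depth $l$, without the Gumbel terms of depth at most $l$, is distributed as $Y_l+\eta/\zeta_{l+1}$ plus a constant. Since $\e e^{\zeta_l\eta/\zeta_{l+1}}<\infty$, the limit $n_l\to\infty$ gives the same statement for $l-1$. Hence $M(a)$ tends to $\e Y_0$ plus a constant that depends only on $(\zeta_l)$. Each successive limit is convex in $a$, commutes with the addition of constants to $a$, and is at least $\max_sa_s$ minus a constant. The infima therefore converge as well.
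\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:field}]
By continuity we may assume that $\alpha$ is a step function on $[0,1)$ with values $0<\zeta_1<\dots<\zeta_r<1$. By the Hopf--Cole transformation, $\Phi(0,x)+\log2$ is the quantity $Y_0$ of Lemma~\ref{lem:casc} with $S=\{\pm1\}$, $a_s=xs$, and covariances proportional to $t$. So $\inf_x(\Phi(0,x)-\lambda x)$ is concave in $t$ for each $\lambda\in(-1,1)$.

Put $u=\Phi_x$. This function is odd in $x$, with $|u|<1$ and $u_x>0$. Differentiating the infimum twice, we obtain at $s=0$
\begin{equation}\label{schur}
\Phi_{tt}\le u_t^2/u_x .
\end{equation}

We next show that for $x\ge0$,
\begin{equation}\label{signs}
xu_x\le u,\qquad 0\le y\le xu_x,\qquad\text{where }y=xu_x+2tu_t .
\end{equation}
Let $c=t\xi''(s)/2$, $w=u_{xx}+2\alpha uu_x$ and $\cL f=\partial_sf+c\,(f_{xx}+2\alpha(uf)_x)$. On each interval where $\alpha$ is constant, differentiation of the equation $\partial_su+cw=0$ gives
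\[
\cL w=0,\qquad \cL u_t=-cw/t,\qquad \cL y=-2c\alpha uu_x .
\]
The functions $w,u_t,y$ are odd in $x$ and grow at most linearly, and $u,u_x$ are bounded. For such a function $f$, the maximum principle on the half-line applies: if $\cL f\le0$ for $x\ge0$, then nonnegativity of $f$ on $x\ge0$ propagates backward in $s$.

Work on $x\ge0$. At $s=1$ we have $w=-2(1-\zeta_r)uu_x\le0$. When $s$ decreases across a jump of $\alpha$, the function $w$ decreases. Hence $w\le0$ throughout. It follows that $u_{xx}\le0$, and so $xu_x\le u$. Next, $u_t=0$ at $s=1$ and $\cL u_t\ge0$, so $u_t\le0$. Finally, $y\ge0$ at $s=1$ and $\cL y\le0$, so $y\ge0$. This proves \eqref{signs}.

At $s=0$ and $x=h\sqrt t$, inequalities \eqref{schur} and \eqref{signs} give
\[
4t^2\frac{d^2}{dt^2}\Phi_{\alpha,t}(0,h\sqrt t)=4t^2\Phi_{tt}+4txu_t+x^2u_x-xu\le\frac{y^2}{u_x}-xu\le x(xu_x-u)\le0 .
\]
By \eqref{parisi}, $F(\sqrt t)$ is an infimum of concave functions. The function $F$ is even, as one sees by reversing all spins and the sign of $H_N^0$. Almost surely $\max|H_N|=O(N)$. Lemma~\ref{lem:dual} below now gives \eqref{eq:V} and \eqref{eq:F}.
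\end{proof}

\subsection{Proofs of Theorems \ref{thm:conc}, \ref{thm:dual} and \ref{thm:con}}

We start with the estimate for two-forms. Repeated indices are summed. Let $\rho=e^{-U}$ be a probability density on $\R^n$, where $U$ is smooth and convex with bounded Hessian $\Theta$. Let $\varphi$ be a smooth function whose Hessian $A$ satisfies $\eps I\preceq A\preceq\eps^{-1}I$ for some $\eps>0$. For vector fields $w$ and matrix fields $K,K'$, set
\[
\|w\|_A^2=\int w\cdot Aw\,\rho,\qquad\|w\|_{A^{-1}}^2=\int w\cdot A^{-1}w\,\rho,\qquad B(K,K')=\int\tr(K^TAK'\Theta)\,\rho .
\]
The bilinear form $B$ is symmetric and positive semidefinite.

\begin{lemma}\label{lem:hodge}
Let $L$ be a constant symmetric matrix, $b\in\R^n$ and $v=L\nabla U+b$. There is $f\in W^{1,2}_{\rm loc}(\R^n)$ such that
\[
\|Av-\nabla f\|_{A^{-1}}^2\le B(L,L).
\]
\end{lemma}

\begin{proof}
The adjoint of $\partial_j$ in $L^2(\rho)$ is $\delta_j=\partial_jU-\partial_j$, and $\partial_j\delta_l=\delta_l\partial_j+\Theta_{jl}$. For an antisymmetric matrix field $\Omega$ define
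\[
(\delta\Omega)_i=\delta_j\Omega_{ij},\qquad
(\cD\Omega)_{ijk}=\partial_k(A\Omega A)_{ij}+\partial_i(A\Omega A)_{jk}+\partial_j(A\Omega A)_{ki}.
\]
We measure $3$-tensors in the norm $|\cdot|$ obtained by contracting each index with $A^{-1}$. We will repeatedly use that $\partial_kA_{ij}$ is symmetric in all three indices.

\emph{Step 1: a Bochner inequality.} Let $\Omega$ be smooth with compact support. We integrate by parts twice. The derivatives of $A$ drop out, since each is contracted with an antisymmetric pair of indices. Thus
\[
\|\delta\Omega\|_A^2=\int\Omega_{ij}A_{ik}\,\partial_j\delta_l\Omega_{kl}\,\rho=B(\Omega,\Omega)+\int A_{ik}\,\partial_l\Omega_{ij}\,\partial_j\Omega_{kl}\,\rho .
\]
Put $T_{ijk}=(A(\partial_k\Omega)A)_{ij}$. The derivatives of $A$ also cancel in $\cD\Omega$, so that $(\cD\Omega)_{ijk}=T_{ijk}+T_{jki}+T_{kij}$. At a given point, choose linear coordinates in which $A=I$. There
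\[
A_{ik}\,\partial_l\Omega_{ij}\,\partial_j\Omega_{kl}=T_{ijl}T_{ilj},\qquad|\cD\Omega|^2=3|T|^2-6T_{ijl}T_{ilj},
\]
where the second identity uses $T_{ijk}=-T_{jik}$. Therefore
\begin{equation}\label{bochner}
B(\Omega,\Omega)\le\|\delta\Omega\|_A^2+\frac16\int|\cD\Omega|^2\rho .
\end{equation}

\emph{Step 2: density.} Inequality \eqref{bochner} extends to every $\Omega\in L^2(\rho)$ for which the distributions $\delta\Omega$ and $\cD\Omega$ lie in $L^2(\rho)$. Indeed, let $\chi_R(x)=\chi(x/R)$, where $0\le\chi\le1$ is smooth, compactly supported and equal to $1$ on the unit ball. Commuting $\chi_R$ with $\delta$ or $\cD$ produces an error $O(|\Omega|/R)$, so we may assume that $\Omega$ has compact support. Friedrichs' lemma \cite{Fr} states that if $\Omega\in L^2$ has compact support and $P\Omega\in L^2$, for a first-order operator $P$ with smooth coefficients, then $P$ applied to the mollifications of $\Omega$ converges to $P\Omega$ in $L^2$. We apply it to $\delta$ and $\cD$, and note that $B$ is continuous on $L^2(\rho)$.

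\emph{Step 3: duality.} Give the antisymmetric fields in $L^2(\rho)$ the inner product $(\Omega,\Omega')=\int\Omega_{ij}(A\Omega'A)_{ij}\,\rho$. Let $\mathcal K$ be the closed subspace on which $\cD\Omega=0$. For a smooth vector field $\theta$, put
\[
(d\theta)_{ij}=\partial_j\theta_i-\partial_i\theta_j,\qquad\Omega^\theta=A^{-1}(d\theta)A^{-1}.
\]
If $d\theta$ is bounded, then $\Omega^\theta\in\mathcal K$ and $(\Omega,\Omega^\theta)=2\int\Omega_{ij}\partial_j\theta_i\,\rho$. Taking $\theta$ with compact support shows that $\delta\Omega=0$ whenever $\Omega\perp\mathcal K$.

Now let $\Omega$ be smooth with compact support, and let $\Omega'$ be its orthogonal projection on $\mathcal K$. Then $\delta\Omega'=\delta\Omega$ and $\cD\Omega'=0$. By Step 2, $B(\Omega',\Omega')\le\|\delta\Omega\|_A^2$. For $\theta=Av$ we have $d\theta=AL\Theta-\Theta LA$, which is bounded. Hence
\[
\int Av\cdot\delta\Omega\,\rho=\tfrac12(\Omega,\Omega^\theta)=\tfrac12(\Omega',\Omega^\theta)=B(\Omega',L)\le B(L,L)^{1/2}\,\|\delta\Omega\|_A .
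\]
Let $w$ be the orthogonal projection of $v$, for the norm $\|\cdot\|_A$, on the closure of the set of such fields $\delta\Omega$. The last display gives $\|w\|_A^2\le B(L,L)$. Moreover $\int A(v-w)\cdot\delta\Omega\,\rho=0$ for all smooth compactly supported $\Omega$. Since $\rho\,(\delta\Omega)_i=-\partial_j(\rho\Omega_{ij})$, the field $A(v-w)$ is curl-free in the sense of distributions. It is therefore a gradient $\nabla f$, and $\|Av-\nabla f\|_{A^{-1}}=\|w\|_A$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:con}]
The function $\Psi_\mu$ is continuous. By Schwarz's criterion for concavity, it suffices to show that for $C$ positive definite and $L$ symmetric,
\begin{equation}\label{goal}
\limsup_{t\to0}\frac{\Psi_\mu(C+2tL)+\Psi_\mu(C-2tL)-2\Psi_\mu(C)}{t^2}\le0 .
\end{equation}

\emph{Step 1: a comparison function.} Let $M(a,t)$ be the expected maximum with covariance $C+2tL$. It is smooth for small $t$ and satisfies $\partial_tM=L_{ij}\partial_i\partial_jM$, with derivatives taken in $a$. The function $M(a,0)-\mu\cdot a$ is unchanged when a constant is added to $a$, and it tends to infinity with $\max a_i-\min a_i$. So it has a minimizer. Absorbing the minimizer into $X$, we may assume that it is $a=0$.

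Let $\rho=e^{-U}$ be the density of $X+G$ at $t=0$. It is a positive Schwartz function, and it is log-concave by Pr\'ekopa's theorem \cite{Pr}. As for any convolution with this Gaussian, $\Theta=\nabla^2U\preceq C^{-1}$. Let $Q_i=\{x:x_i>x_j\text{ for all }j\ne i\}$. For $b\in\R^n$ put
\[
P=L_{ij}\partial_i\partial_j+b_i\partial_i,\qquad v=L\nabla U+b .
\]
The Lebesgue adjoint of $P$ satisfies $P^*\rho=-\dv(\rho v)$.

We have $\partial_iM(a,0)=\int_{Q_i}\rho(x-a)\,dx$. The Hessian of $M(\cdot,0)$ thus has zero row sums and strictly negative off-diagonal entries, so its range is the set of vectors with zero sum. Since $\sum_i\partial_iM=1$, the vector $(\partial_t\partial_iM)_i$ has zero sum. We can therefore choose $b$ such that $P\partial_iM(0,0)=0$ for all $i$, that is,
\begin{equation}\label{cells}
\int_{Q_i}\dv(\rho v)=0,\qquad1\le i\le n .
\end{equation}
Now $\Psi_\mu(C+2tL)\le M(tb,t)-t\,\mu\cdot b$, with equality at $t=0$. The second derivative of the right side at $t=0$ is
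\[
J=\int\max_ix_i\;(P^*)^2\rho .
\]
So \eqref{goal} will follow from $J\le0$.

\emph{Step 2: smoothing the maximum.} For $0<\eps\le1$ let
\[
\varphi_\eps(x)=\eps\log\sum_ie^{x_i/\eps}+\frac{\eps|x|^2}2,\qquad A=\nabla^2\varphi_\eps,\qquad J_\eps=\int\varphi_\eps\,(P^*)^2\rho .
\]
For each $\eps$ the matrix $A$ is bounded above and below. As $\eps\to0$, we have $J_\eps\to J$ and $A\to0$ locally uniformly in each $Q_i$. Integration by parts, with $\partial_jv_i=(L\Theta)_{ij}$, gives
\[
J_\eps=\int v\cdot\nabla(P\varphi_\eps)\,\rho=\int v_i\bigl(L_{jk}\partial_jA_{ik}+A_{ik}b_k\bigr)\rho=\|v\|_A^2-B(L,L).
\]
Let $f_\eps$ be given by Lemma~\ref{lem:hodge}, normalized to have mean zero on the unit ball. Then
\begin{equation}\label{Jeps}
J_\eps\le\|Av\|_{A^{-1}}^2-\|Av-\nabla f_\eps\|_{A^{-1}}^2\le2\int v\cdot\nabla f_\eps\,\rho .
\end{equation}

\emph{Step 3: passing to the limit.} Below, $c$ denotes constants independent of $\eps$. We have
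\[
\int(1+|x|^2)^2\tr A\;\rho=\int\varphi_\eps\,\Delta\bigl((1+|x|^2)^2\rho\bigr)\le c .
\]
Since $|v|\le c(1+|x|)$ and $\Theta$ is bounded, it follows that $\|v\|_A\le c$ and $B(L,L)\le c$. Hence $\|\nabla f_\eps\|_{A^{-1}}\le c$. By the Cauchy--Schwarz inequality, for any weight $\omega\ge0$,
\begin{equation}\label{weight}
\int\omega\,|\nabla f_\eps|\,\rho\le c\Bigl(\int\omega^2\tr A\;\rho\Bigr)^{1/2}.
\end{equation}
The choice $\omega=1+|x|^2$ shows that $(f_\eps)$ is bounded in $W^{1,1}$ on every ball, and that
\begin{equation}\label{tail}
\int_{|x|>R}|v|\,|\nabla f_\eps|\,\rho\le c/R,\qquad R\ge1 .
\end{equation}
By Rellich's theorem, $f_\eps\to f$ in $L^1_{\rm loc}$ along a sequence $\eps\to0$. Taking for $\omega$ the indicator of a compact subset of $Q_i$ in \eqref{weight}, we find that $\nabla f=0$ in $Q_i$. So $f$ equals a constant $\gamma_i$ on $Q_i$. With the cutoff $\chi_R$ from the proof of Lemma~\ref{lem:hodge},
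\[
\int\chi_R\,v\cdot\nabla f_\eps\,\rho=-\int f_\eps\dv(\chi_R\rho v)\longrightarrow-\sum_i\gamma_i\int_{Q_i}\dv(\chi_R\rho v).
\]
By \eqref{cells}, the last expression tends to $0$ as $R\to\infty$. Together with \eqref{Jeps} and \eqref{tail}, this gives $J\le0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:conc}]
For a covariance $C$ on $\Sigma$, not necessarily invariant, let
\[
\widetilde\cF(C)=\inf_a\Bigl(\e\log\int e^{H+a}d\nu-\int a\,d\nu\Bigr),
\]
where $a$ ranges over bounded measurable functions. Suppose that $C\in\mathcal C$. The density $\sigma\mapsto\e\bigl[e^{H(\sigma)}/\int e^Hd\nu\bigr]$ of the averaged Gibbs measure is invariant under $\mathcal G$, so it equals $1$. By Jensen's inequality,
\[
\e\log\int e^{H+a}d\nu-\cF(C)=\e\log\la e^a\ra\ge\e\la a\ra=\int a\,d\nu .
\]
Hence $\widetilde\cF=\cF$ on $\mathcal C$.

Up to a null set, partition $\Sigma$ into finitely many Borel sets $E_i$ of small diameter and of measure $\mu_i>0$. Let $\pi$ send $E_i$ to one of its points, and put $C^\pi(\sigma,\tau)=C(\pi\sigma,\pi\tau)$. The map $C\mapsto C^\pi$ is linear. By \eqref{ibp} and the uniform continuity of $C$, we have $\widetilde\cF(C^\pi)\to\widetilde\cF(C)$ as the diameters tend to $0$.

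In the infimum defining $\widetilde\cF(C^\pi)$, Jensen's inequality allows us to replace $a$ by its average on each $E_i$. By \eqref{gumbel}, $\widetilde\cF(C^\pi)$ is then the function $\Psi_\mu$ of Theorem~\ref{thm:con} with $X_i=\eta_i-\e\eta+\log\mu_i$. So $\widetilde\cF$ is a pointwise limit of concave functions on $\mathcal C$.
\end{proof}

It remains to pass from concavity to duality. The next lemma is deterministic. Its first assertion is the finite-dimensional argument of \cite{AC16}, which we include for completeness.

\begin{lemma}\label{lem:dual}
Suppose that $|H_{N,p}|\le c_0N$ for all large $N$, that $F_N\to F$ on $\R^k$, and that $F$ is even in each coordinate. Then $V_N$ converges to the function $V$ given by \eqref{eq:V}. Formula \eqref{eq:F} holds for all $\bb\in(0,\infty)^k$ if and only if $F(\bb^{1/2})$ is concave.
\end{lemma}

\begin{proof}
Apply the identity
\[
\frac{x^2}{2m}=\beta x-\frac{\beta^2m}2+\frac m2\Bigl(\beta-\frac xm\Bigr)^2
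\]
with $x=H_{N,p}/N$. Dropping the last term gives $V_N(\bm)\ge F_N(\bb)-\frac12\sum\beta_p^2m_p$ for every $\bb$. If $\Gamma$ is a finite $\eps$-net of $\prod_p[-c_0/m_p,c_0/m_p]$, the identity also gives
\[
V_N(\bm)\le\max_{\bb\in\Gamma}\Bigl(F_N(\bb)-\frac12\sum_p\beta_p^2m_p\Bigr)+\frac{\eps^2}2\sum_pm_p+\frac{\log|\Gamma|}N .
\]
Let $N\to\infty$ and then $\eps\to0$. Since $F$ is continuous and even in each coordinate, we obtain \eqref{eq:V}.

Formula \eqref{eq:V} implies the inequality $\le$ in \eqref{eq:F}. Being convex and even, $F$ is nondecreasing in each coordinate on $[0,\infty)^k$. Suppose that $t\mapsto F(t^{1/2})$ is concave, and let $\bm/2\in[0,\infty)^k$ be a supergradient at $t=\bb^2$. Then
\begin{equation}\label{super}
V(\bm')\le F(\bb)-\frac12\sum_p\beta_p^2m_p\qquad\text{whenever }m_p'\ge m_p\text{ and }m_p'>0\text{ for all }p .
\end{equation}
Letting $\bm'\downarrow\bm$ proves \eqref{eq:F}. Conversely, the right side of \eqref{eq:F} is an infimum of affine functions of $\bb^2$.
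\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:dual}]
By (H1), Gaussian concentration and the Borel--Cantelli lemma, almost surely $|H_{N,p}|\le2\kappa N$ for all large $N$, and $F_N(\bb)\to F(\bb)$ for all rational $\bb$. The $F_N$ are then uniformly Lipschitz, so they converge everywhere. The limit is convex and even in each coordinate.

The covariance of $\sum_p\beta_pH_{N,p}$ is linear in $\bb^2$. By Theorem~\ref{thm:conc}, $t\mapsto\e F_N(t^{1/2})$ is concave. By \eqref{ibp}, its partial derivatives lie in $[0,\kappa/2]$. Hence $\e F_N$ is an infimum of functions of the form ${\rm const}+\frac12\sum m_p\beta_p^2$ with $0\le m_p\le\kappa$, and so $\e F_N(\bb)-\kappa|\bb|^2/2$ is concave on $\R^k$. Both concavity properties pass to $F$. A convex function $F$ for which $F-\kappa|\cdot|^2/2$ is concave is differentiable with a $\kappa$-Lipschitz gradient. This proves $(i)$, and Lemma~\ref{lem:dual} gives $(ii)$.

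If $\bm'$ attains the infimum in \eqref{eq:F}, then $\bb$ attains the supremum in \eqref{eq:V} at $\bm'$. Therefore $\partial_pF(\bb)=\beta_pm_p'>0$ for all $p$. Conversely, if all $\partial_pF(\bb)$ are positive, then \eqref{super} applies with $m_p'=m_p=\partial_pF(\bb)/\beta_p$ and shows that this point is a minimizer. This proves $(iii)$.
\end{proof}

\end{document}
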